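\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF NON-UNIQUENESS IN RECOVERING STURM--LIOUVILLE-TYPE OPERATORS WITH DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Djuri\'c and Buterin showed that, for a delay $a\in[\pi/3,2\pi/5),$ the potential in the
expression $-y''(x)+q(x)y(x-a)$ is not determined by the two spectra corresponding to the conditions
$y(0)=y^{(j)}(\pi)=0,$ $j=0,1.$ Their proof rests on Fourier-type representations of the characteristic
functions with a kernel that is nonlinear in the potential. We prove their theorem in full without these
representations. The argument is self-contained and treats both spectra at once. It uses only variation of
constants, one elementary integral and Fubini's theorem.

\bigskip
{\large\bf 1. Introduction}
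\medskip

By Borg's theorem \cite{B}, the potential of a Sturm--Liouville equation on a finite interval can be recovered
from two spectra, obtained by changing the boundary condition at one end. This may fail when the potential
term contains a delay. Let $a\in(0,\pi),$ and let $q\in L_2(0,\pi)$ be complex-valued and vanish on $(0,a).$
For $j=0,1,$ we write ${\cal L}_j(a,q)$ for the problem
\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
$$
y(0)=y^{(j)}(\pi)=0.
$$
Equation (\ref{eq}) is uniquely solvable by steps of length $a$ once $y(0)$ and $y'(0)$ are given. Hence
every solution with $y(0)=0$ is a multiple of the solution $S(x,\lambda)$ with $S(0,\lambda)=0,$
$S'(0,\lambda)=1.$ The spectrum of ${\cal L}_j(a,q)$ is therefore the sequence of zeros, counted with their
orders, of the characteristic function $\Delta_j(\lambda):=S^{(j)}(\pi,\lambda).$

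\medskip
{\bf Inverse Problem 1.} Recover $q$ from the spectra of ${\cal L}_0(a,q)$ and ${\cal L}_1(a,q).$

\medskip
The solution is unique for $a\ge\pi/2$ (see \cite{BuY}) and for $a\in[2\pi/5,\pi/2)$ (see \cite{BoY}). For
$a\in[\pi/3,2\pi/5),$ Djuri\'c and Buterin \cite{DB1} found an infinite family of iso-bispectral potentials,
that is, potentials sharing both spectra. They later adapted the construction to the condition $y'(0)=0$ in
\cite{DB2} and to $a<\pi/3$ in \cite{DB3}.

These three papers use the same method, and we know of no other proof. In \cite{DB1}, it starts from a quoted
representation
\begin{equation}\label{old}
\Delta_0(\rho^2)=\frac{\sin\rho\pi}\rho-\omega\frac{\cos\rho(\pi-a)}{2\rho^2}
+\frac1{2\rho^2}\int_a^\pi w_0(x)\cos\rho(\pi-2x+a)\,dx
\end{equation}
and its companion for $\Delta_1.$ Here $\omega$ is the integral of $q,$ and $w_0$ depends on $q$
quadratically. Most of the work lies in these formulae; a derivation is written out in
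\cite[Section~2]{DB3}. One expands the second successive approximation into harmonics, collects them into a
three-term kernel, computes a primitive of this kernel and integrates by parts. A further parity argument
handles $j=1.$ Then $w_0$ is evaluated on six subintervals, and $\omega$ is shown to be determined by $w_0.$

The proof given here needs none of these steps. We leave the products of unperturbed solutions unexpanded.
The key observation, identity (\ref{key}), is that {\it the kernel of the quadratic term of $\Delta_j$ is the
difference of the integrals of the kernel of the linear term over two intervals.} These two intervals produce
exactly the two variable pieces of the Djuri\'c--Buterin potentials.

The potentials and the theorem are due to \cite{DB1}; our contribution is the proof. Iterating the integral
equation for $S$ is the usual first step in the subject (see \cite{BoY,DB3}), and testing a potential against
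products of solutions goes back to \cite{B}. Section~2 contains the statement, and Section~3 the proof.

\bigskip
{\large\bf 2. The main result}
\medskip

We recall the construction of \cite{DB1}. Let $a\in[\pi/3,2\pi/5),$ so that
$$
3a/2<\pi-a\le2a<\pi-a/2\le5a/2<\pi.
$$
With a nonzero real-valued $h\in L_2(5a/2,\pi),$ associate the operator in $L_2(3a/2,\pi-a)$ given by
\begin{equation}\label{M}
M_hf(x)=\int_{3a/2}^{\pi-x+a/2}K_h(x+t-a/2)f(t)\,dt,\qquad K_h(x)=\int_x^\pi h(\tau)\,d\tau.
\end{equation}
Its kernel is bounded, real, symmetric and nonzero, so it has a real eigenvalue $\eta\ne0.$ After dividing
$h$ by $\eta,$ we can fix a function $e\ne0$ with $M_he=e.$ For $\alpha\in{\mathbb C},$ put
\begin{equation}\label{q}
q_\alpha(x)=\begin{cases}
\alpha e(x), & 3a/2<x<\pi-a,\\[1mm]
\displaystyle-\alpha K_h(x+a/2)\int_{3a/2}^{x-a/2}e(t)\,dt, & 2a<x<\pi-a/2,\\[3mm]
h(x), & 5a/2<x<\pi,\\[1mm]
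0 & \text{elsewhere on }(0,\pi).
\end{cases}
\end{equation}
Throughout, $\lambda=\rho^2$ and $s(x):=\rho^{-1}\sin\rho x,$ with $s(x):=x$ when $\rho=0.$

\medskip
{\bf Theorem 1} (Djuri\'c and Buterin \cite{DB1}). {\it Let $j\in\{0,1\}.$ All the problems
${\cal L}_j(a,q_\alpha),$ $\alpha\in{\mathbb C},$ have the same spectrum, including multiplicities. Their
common characteristic function is}
\begin{equation}\label{main}
\Delta_j(\lambda)=s^{(j)}(\pi)+\int_{5a/2}^\pi h(x)\,s(x-a)\,s^{(j)}(\pi-x)\,dx.
\end{equation}

Since $e\ne0,$ the potentials $q_\alpha$ are pairwise distinct, so Inverse Problem~1 can have infinitely many
solutions.

\medskip
{\bf Remark 1.} The proof uses only that $h$ and $e$ are integrable and $M_he=e.$ It also covers
$a\in(0,\pi/3).$ In that case, replace $\pi$ by $3a$ in (\ref{M}), (\ref{q}) and in all ranges of integration,
and put $q_\alpha=0$ on $(3a,\pi).$ This gives \cite[Theorem~1]{DB3}.

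\bigskip
{\large\bf 3. Proof of Theorem 1}
\medskip

Fix $\alpha,\lambda\in{\mathbb C}$ and $j\in\{0,1\}.$ Write $S(x)$ for the solution $S(x,\lambda)$
corresponding to $q_\alpha,$ and put
$$
z(x):=s^{(j)}(\pi-x),\qquad F(x):=s(x-a)z(x).
$$

{\it Step 1: variation of constants.} As $q_\alpha=0$ on $(0,3a/2),$ we have $S=s$ on $[0,3a/2]$ and
\begin{equation}\label{V}
S(x)=s(x)+\int_{3a/2}^x s(x-t)q_\alpha(t)S(t-a)\,dt,\quad 3a/2\le x\le\pi.
\end{equation}
Consequently,
$$
\Delta_j(\lambda)=s^{(j)}(\pi)+\int_{3a/2}^\pi q_\alpha(\tau)S(\tau-a)z(\tau)\,d\tau.
$$
For $\tau\le5a/2,$ we have $S(\tau-a)=s(\tau-a).$ For $\tau>5a/2,$ we insert (\ref{V}) with $x=\tau-a.$ There
$3a/2<t<\pi-a\le2a,$ and so $q_\alpha(t)S(t-a)=\alpha e(t)s(t-a).$ Thus
\begin{equation}\label{D}
\Delta_j(\lambda)=s^{(j)}(\pi)+\int_{3a/2}^\pi q_\alpha(x)F(x)\,dx+\alpha I,
\end{equation}
where
$$
I=\int_{5a/2}^\pi\int_{3a/2}^{\tau-a}h(\tau)e(t)\,s(t-a)s(\tau-t-a)z(\tau)\,dt\,d\tau.
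$$

{\it Step 2: the kernel of $I.$} For all real $b,c,d,$ we have the elementary integral
\begin{equation}\label{mean}
\int_b^c z(2x+d)\,dx=s(c-b)\,z(b+c+d).
\end{equation}
Indeed, with $m=b+c+d,$ the left-hand side is $\frac12\int_{b-c}^{c-b}z(m+u)\,du.$ Since $z''=-\lambda z,$ we
have $z(m+u)=z(m)\cos\rho u+z'(m)s(u),$ and the odd term integrates to zero.

By (\ref{mean}), $F(x)=\int_a^x z(2\xi-a)\,d\xi.$ Hence, by (\ref{mean}) again,
$$
F(x+t-a)-F(x)=\int_x^{x+t-a}z(2\xi-a)\,d\xi=s(t-a)\,z(2x+t-2a).
$$
Integrating in $x$ from $3a/2$ to $\tau-t+a/2$ and using (\ref{mean}) once more, we get
\begin{equation}\label{key}
s(t-a)s(\tau-t-a)z(\tau)=\int_{t+a/2}^{\tau-a/2}F(x)\,dx-\int_{3a/2}^{\tau-t+a/2}F(x)\,dx.
\end{equation}

{\it Step 3: Fubini's theorem.} By (\ref{key}), $I=I_1-I_2,$ where $I_1$ and $I_2$ are the absolutely
convergent integrals of $h(\tau)e(t)F(x)$ over the sets given by $t>3a/2,$ $\tau<\pi$ and, respectively,
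$$
t+a/2<x<\tau-a/2,\qquad 3a/2<x<\tau-t+a/2.
$$
(Each of these conditions already implies $t<\tau-a.$) Integrating first in $\tau$ and then in $t,$ we obtain
from (\ref{M})
\begin{align*}
I_1&=\int_{2a}^{\pi-a/2}F(x)\,K_h(x+a/2)\int_{3a/2}^{x-a/2}e(t)\,dt\,dx,\\
I_2&=\int_{3a/2}^{\pi-a}F(x)\,M_he(x)\,dx.
\end{align*}
Since $M_he=e,$ comparison with (\ref{q}) shows that
$$
\alpha I=-\int_{3a/2}^{5a/2}q_\alpha(x)F(x)\,dx.
$$
So (\ref{D}) reduces to (\ref{main}), which does not contain $\alpha.$ $\hfill\Box$

\medskip
{\bf Remark 2.} The same steps show what changes under the condition $y'(0)=0.$ Let $C(x,\lambda)$ solve
(\ref{eq}) for $q=q_\alpha$ with $C(0,\lambda)=1,$ $C'(0,\lambda)=0,$ and suppose now that $M_he=-e.$ In
Step~1, $F(x)$ becomes $G(x):=z(x)\cos\rho(x-a),$ and the factor $s(t-a)$ in $I$ becomes $\cos\rho(t-a).$ The
relation $2z(m)\cos\rho u=z(m+u)+z(m-u)$ gives
$$
G(x+t-a)+G(x)-z(a)=z(2x+t-2a)\cos\rho(t-a).
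$$
Integrating this as in Steps~2 and~3, we find
$$
C^{(j)}(\pi,\lambda)=s^{(j+1)}(\pi)+\int_{5a/2}^\pi h(x)G(x)\,dx
+\alpha\,s^{(j)}(\pi-a)\int_{3a/2}^{\pi-a}e(x)\,dx.
$$
These characteristic functions are thus independent of $\alpha$ exactly when $e$ has mean value zero, which is
the condition in \cite[Theorem~1]{DB2}.

\end{document}
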